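\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Db}{\mathrm D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sX}{\mathscr X}

\title[Indecomposability via tautological bundles]
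{Semiorthogonal indecomposability for Hilbert schemes of locally planar curves via tautological bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an integral projective locally planar curve of arithmetic genus $g$ over an algebraically closed field of any characteristic. Jiang and Lin proved that $\Perf(\Hilb^n(C))$ and $\Db(\Hilb^n(C))$ are semiorthogonally indecomposable for $1\leq n\leq g-1$. We give a short proof that uses neither compactified Jacobians nor derived algebraic geometry. The dualizing sheaf of $\Hilb^n(C)$ is the determinant of a tautological bundle, and wedge products of sections on $C$ force the decomposition triangle of a line bundle to split locally.
\end{abstract}

\maketitle

\section{Introduction}

A variety whose derived category has no nontrivial semiorthogonal decomposition is minimal in a categorical sense. Kawatani and Okawa \cite{KO} showed that sections of the canonical bundle can detect this property. Lin \cite{Lin} observed that sections of its algebraically trivial twists, the \emph{paracanonical} sections, serve equally well. He used them to prove indecomposability for the $n$-th symmetric product of a smooth curve of genus $g>n$, after partial results in \cite{BGL} and elsewhere. Versions of the Kawatani--Okawa criterion for singular schemes are due to Spence \cite{Spence} and to L\'opez Mart\'in and Sancho de Salas \cite{LS}.

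Jiang and Lin recently extended Lin's theorem to singular curves. This note gives a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{JL}}]\label{thm:main}
Let $k$ be an algebraically closed field, and let $C$ be an integral projective curve over $k$ whose singularities are locally planar. Write $g$ for its arithmetic genus. If $1\leq n\leq g-1$, then every semiorthogonal decomposition of $\Perf(\Hilb^n(C))$ or of $\Db(\Hilb^n(C))$ is trivial.
\end{theorem}

The proof in \cite{JL}, the only earlier one we know, realizes $C^{[n]}:=\Hilb^n(C)$ as a derived projectivization over the compactified Jacobian. It computes $\omega_{C^{[n]}}$ from the cotangent complex of this projectivization and from the triviality of the dualizing sheaf of the compactified Jacobian. Paracanonical sections are then obtained by moving a theta divisor and an incidence divisor. The conclusion is drawn from the rigidity of semiorthogonal decompositions under $\Pic^0$ \cite[Theorem~3.9]{KO} and from Spence's analysis of Koszul zero-cycles. None of these tools is needed here. We make two changes.

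The first is geometric. A line bundle $L$ on $C$ determines a vector bundle $L^{[n]}$ on $C^{[n]}$ with fiber $H^0(Z,L|_Z)$ at $Z$. We show that
\begin{equation}\label{eq:intro}
  \omega_{C^{[n]}}\simeq\det\omega_C^{[n]}.
\end{equation}
For smooth curves this is classical, and the singular case follows by specialization because $C^{[n]}$ is integral. The paracanonical sections can now be written down. Given $Z$, a general line bundle $L$ of degree $2g-2$ has sections $s_1,\dots,s_n$ restricting to a basis of $H^0(Z,L|_Z)$. Their wedge product is a section of $\det L^{[n]}$ that does not vanish at $Z$.

The second is categorical. Instead of following the zero-cycles at all points through a decomposition, we decompose a single line bundle. Only one $\Hom$ group then has to vanish, and semicontinuity takes care of it. The decomposition triangle splits locally, which is impossible on a connected scheme unless one of its terms is zero.

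Besides Serre duality, semicontinuity and the basic theory of Hilbert and Picard schemes, we use the following three results.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:hilb} For $C$ as in Theorem~\ref{thm:main} and $n\geq1$, the projective scheme $C^{[n]}$ is integral of dimension $n$ and is a local complete intersection, hence Gorenstein \cite{AIK}; see also \cite{BGS}.
\item\label{fact:smooth} A reduced projective local complete intersection curve over $k$ is the special fiber of a flat projective scheme over $k[[t]]$ with smooth generic fiber. See \cite[Proposition~29.9]{Hartshorne} or \cite[Deformation Problems, section ``Smoothings'']{Stacks}.
\item\label{fact:KS} For a projective scheme $X$ over a perfect field, $\Db(X)$ is semiorthogonally indecomposable if and only if $\Perf(X)$ is \cite[Corollary~6.6]{KS}.
\end{enumerate}
Both \ref{fact:hilb} and \ref{fact:KS} are also inputs in \cite{JL}. No step depends on the characteristic of $k$.

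The bound $n\leq g-1$ is sharp \cite[Section~1]{JL}, and it enters our argument only through Lemma~\ref{lem:vanishing}. Jiang and Lin also deduce a version for families of curves from the statement of Theorem~\ref{thm:main} \cite[Section~4]{JL}. We do not repeat that deduction.

\section{Dualizing sheaves as tautological determinants}\label{sec:taut}

Let $Y$ be a projective scheme over a noetherian base $S$, and let $Y^{[n]}=\Hilb^n(Y/S)$. Denote by $\cZ\subset Y\times_S Y^{[n]}$ the universal subscheme, with projections $q\colon\cZ\to Y$ and $p\colon\cZ\to Y^{[n]}$. For a line bundle $L$ on $Y$, set
\[
  L^{[n]}:=p_*q^*L.
\]
Since $p$ is finite and flat of degree $n$, this is a vector bundle of rank $n$ whose formation commutes with base change. Its fiber at $Z$ is $H^0(Z,L|_Z)$. A section $s$ of $L$ induces a section $s^{[n]}$ of $L^{[n]}$ with value $s|_Z$ at $Z$.

We recall the classical computation for a smooth projective curve $\Gamma$ over an arbitrary field; compare \cite[Section~3]{ENP}. Here $\cZ$ is a relative Cartier divisor, and $\Gamma^{[n]}$ is smooth of dimension $n$ with tangent bundle $p_*\cO_\cZ(\cZ)$. By adjunction, the relative dualizing sheaf of $p$ is $\omega_p\simeq q^*\omega_\Gamma\otimes\cO_\cZ(\cZ)$. Duality for the finite flat morphism $p$ gives
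\[
  (p_*q^*\omega_\Gamma)^\vee
  \simeq p_*\bigl(q^*\omega_\Gamma^{-1}\otimes\omega_p\bigr)
  \simeq p_*\cO_\cZ(\cZ).
\]
So $\omega_\Gamma^{[n]}$ is the cotangent bundle of $\Gamma^{[n]}$, and
\begin{equation}\label{eq:smooth}
  \omega_{\Gamma^{[n]}}\simeq\det\omega_\Gamma^{[n]}.
\end{equation}

From now on $C$ is the curve of Theorem~\ref{thm:main}. It is a local complete intersection, and $\omega_C$ is a line bundle of degree $2g-2$. We obtain \eqref{eq:intro} by deforming $C$, a device that is also used for the dualizing sheaf of the compactified Jacobian in \cite{MRV}.

\begin{proposition}\label{prop:canonical}
For all $n\geq1$, we have $\omega_{C^{[n]}}\simeq\det\omega_C^{[n]}$.
\end{proposition}

\begin{proof}
Let $R=k[[t]]$. By \ref{fact:smooth}, there is a flat projective family $\sC\to\Spec R$ with special fiber $C$ and smooth generic fiber $\Gamma$. Let $\sX$ be the scheme-theoretic closure of $\Gamma^{[n]}$ in $\Hilb^n(\sC/R)$. It is flat and projective over $R$, so its special fiber is an $n$-dimensional closed subscheme of $C^{[n]}$. Since $C^{[n]}$ is integral of dimension $n$ by \ref{fact:hilb}, this special fiber equals $C^{[n]}$.

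Thus $\sC$ and $\sX$ are both flat over $R$ with Gorenstein fibers. Their relative dualizing sheaves are therefore line bundles, and they restrict to the dualizing sheaves of the fibers \cite[Sections~3.5 and~3.6]{Conrad}. Consider the line bundle
\[
  \omega_{\sX/R}\otimes\bigl(\det\omega_{\sC/R}^{[n]}\bigr)^{-1}\big|_{\sX}.
\]
By \eqref{eq:smooth}, it is trivial on the generic fiber. Its restriction to the special fiber is
\[
  N=\omega_{C^{[n]}}\otimes\bigl(\det\omega_C^{[n]}\bigr)^{-1}.
\]
By semicontinuity, $N$ and $N^{-1}$ each have a nonzero section. As $C^{[n]}$ is integral and projective, the product of these two sections is a nonzero constant. Hence $N$ is trivial.
\end{proof}

The scheme $\Pic^{2g-2}(C)$ of line bundles of degree $2g-2$ is a smooth irreducible variety carrying a Poincar\'e bundle \cite[Chapters~8 and~9]{BLR}. It will serve only as a parameter space. The next lemma is the standard argument of subtracting general points, which also appears in \cite[Proposition~(3.5)]{AK} and \cite[Section~2]{JL}.

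\begin{lemma}\label{lem:vanishing}
Let $Z\subset C$ be a subscheme of length $n\leq g-1$, with ideal sheaf $\cI_Z$. Then
\[
  U_Z:=\bigl\{L\in\Pic^{2g-2}(C): H^1(C,\cI_Z\otimes L)=0\bigr\}
\]
is open and dense in $\Pic^{2g-2}(C)$.
\end{lemma}

\begin{proof}
The set is open by semicontinuity, so we only have to show that it is nonempty. By Serre vanishing, there are line bundles $L$ of degree at least $2g-2$ with $H^1(C,\cI_Z\otimes L)=0$. Choose one of least degree $d$, and suppose that $d>2g-2$. Then
\[
  h^0(C,\cI_Z\otimes L)=d+1-g-n>g-1-n\geq0.
\]
Since $C$ is integral, a nonzero section of $\cI_Z\otimes L\subset L$ is nonvanishing at some smooth point $x\notin Z$. The exact sequence
\[
  0\to\cI_Z\otimes L(-x)\to\cI_Z\otimes L\to k(x)\to0
\]
is then exact on global sections, so $H^1(C,\cI_Z\otimes L(-x))=0$. This contradicts the minimality of $d$. Hence $d=2g-2$ and $L\in U_Z$.
\end{proof}

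\section{Local splitting and indecomposability}\label{sec:splitting}

In a semiorthogonal decomposition $\langle\cA,\cB\rangle$, our convention is that $\Hom(\cB,\cA)=0$. If $X$ is a projective Gorenstein variety of dimension $n$ and $E,F\in\Perf(X)$, Serre duality reads
\begin{equation}\label{eq:serre}
  \Hom(E,F)^\vee\simeq\Hom(F,E\otimes\omega_X[n]).
\end{equation}

The following statement is a form of Lin's criterion \cite{Lin}; compare \cite[Proposition~3.1]{JL}. We prove it directly. The idea of killing a connecting morphism by a section and Serre duality comes from \cite{KO}, and our use of semicontinuity is a weak substitute for the rigidity theorem proved there. Related arguments with the decomposition triangle of the structure sheaf occur in the proofs of \cite[Theorem~2.3]{LS} and \cite[Proposition~1.6]{HS}.

\begin{proposition}\label{prop:criterion}
Let $X$ be an integral projective Gorenstein scheme over $k$, let $T$ be a variety, and let $\cW$ be a line bundle on $X\times T$. Write $\cW_\tau$ for its restriction to $X\times\{\tau\}$. Assume that:
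\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cW_{\tau_0}\simeq\omega_X$ for some $\tau_0\in T(k)$;
\item for each $x\in X(k)$, the points $\tau\in T(k)$ for which $\cW_\tau$ has a section not vanishing at $x$ are dense in $T$.
\end{enumerate}
Then $\Perf(X)$ is semiorthogonally indecomposable.
\end{proposition}

\begin{proof}
Let $n=\dim X$. Suppose that $\Perf(X)=\langle\cA,\cB\rangle$, with nonzero objects $A_0\in\cA$ and $B_0\in\cB$.

We first find a line bundle lying in neither component. Fix an ample line bundle $\cO_X(1)$. For a nonzero perfect complex $E$ and all $m\gg0$, Serre's theorems give
\[
  H^i(X,E(m))=H^0\bigl(X,\mathcal H^i(E)(m)\bigr),
\]
and this is nonzero for some $i$. Apply this to $B_0^\vee$ and to $A_0^\vee\otimes\omega_X$, and put $P=\cO_X(m)$ with $m\gg0$. Then $\Hom^\bullet(B_0,P)\neq0$, and $\Hom^\bullet(P,A_0)\neq0$ by \eqref{eq:serre}. So $P\notin\cA$ and $P\notin\cB$. In the decomposition triangle
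\begin{equation}\label{eq:triangle}
  B\to P\to A\xrightarrow{\ f\ }B[1],
  \qquad A\in\cA,\quad B\in\cB,
\end{equation}
both $A$ and $B$ are therefore nonzero.

Now consider the groups
\[
  \Hom(A,B\otimes\cW_\tau[1])=H^1(X,A^\vee\otimes B\otimes\cW_\tau).
\]
They are the first cohomology groups of the derived fibers of the perfect complex
\[
  R\mathrm{pr}_{T*}\bigl(\mathrm{pr}_X^*(A^\vee\otimes B)\otimes\cW\bigr),
\]
so their dimension is upper semicontinuous in $\tau$. By (i) and \eqref{eq:serre}, the group at $\tau_0$ is dual to $\Hom(B,A[n-1])=0$. Hence the groups vanish for all $\tau$ in an open neighborhood $V$ of $\tau_0$.

Let $x\in X(k)$. By (ii), there are $\tau\in V(k)$ and $s\in H^0(X,\cW_\tau)$ with $s(x)\neq0$. The composite
\[
  A\xrightarrow{\ f\ }B[1]\xrightarrow{\ s\ }B\otimes\cW_\tau[1]
\]
is zero because $\tau\in V$. The second arrow is an isomorphism on a neighborhood of $x$, so $f$ restricts to zero there and \eqref{eq:triangle} splits. Taking stalks, we get $\cO_{X,x}\simeq A_x\oplus B_x$. A local ring is indecomposable as a module over itself, so exactly one of $A_x$ and $B_x$ is nonzero.

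Thus every closed point of $X$ lies in exactly one of the nonempty closed sets $\Supp A$ and $\Supp B$. This contradicts the connectedness of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{fact:hilb}, the scheme $X=C^{[n]}$ is integral, projective and Gorenstein. Let $T=\Pic^{2g-2}(C)$, and let $\cL$ be a Poincar\'e bundle on $C\times T$. The tautological construction relative to $T$ gives a line bundle $\cW=\det\cL^{[n]}$ on $X\times T$, whose restriction over $L\in T(k)$ is $\det L^{[n]}$. We check the two hypotheses of Proposition~\ref{prop:criterion}.

Hypothesis (i) holds with $\tau_0=\omega_C$ by Proposition~\ref{prop:canonical}.

For (ii), let $Z\in X(k)$ and let $L$ be any closed point of the dense open set $U_Z$ of Lemma~\ref{lem:vanishing}. Since $H^1(C,\cI_Z\otimes L)=0$, the restriction map $H^0(C,L)\to H^0(Z,L|_Z)$ is surjective. Choose sections $s_1,\dots,s_n$ of $L$ that restrict to a basis. Then
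\[
  s_1^{[n]}\wedge\dots\wedge s_n^{[n]}\in H^0\bigl(X,\det L^{[n]}\bigr)
\]
does not vanish at $Z$.

Hence $\Perf(X)$ is semiorthogonally indecomposable. By \ref{fact:KS}, so is $\Db(X)$.
\end{proof}

\end{document}
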